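\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\pr}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}

\begin{document}

\title{The principle of conditioning in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The principle of conditioning asserts that sums of adapted random vectors converge in distribution to a law $\mu$ whenever the convolutions of their conditional distributions converge to $\mu$ in probability. Jakubowski proved it in Hilbert spaces, for laws whose characteristic functional has no zeros. We determine exactly when it is true. In a separable Banach space $X$ the principle holds for $\mu$ if and only if $X$ has the decoupling property and $\alpha*\beta=\alpha*\beta'=\mu$ forces $\beta=\beta'$. Thus it holds for all infinitely divisible laws in UMD spaces and in $L^1$, and also for some laws on the line whose characteristic function vanishes on an interval. No approximation property is assumed. We deduce a functional limit theorem and a martingale central limit theorem.
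\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the {\em principle of conditioning}, the rule that turns limit theorems for independent summands into limit theorems for dependent ones. What exactly does the rule say? Let $X$ be a separable Banach space, let $d=(d_k)_{k=1}^N$ be an $X$-valued sequence adapted to a filtration $(\F_k)_{k=0}^N$, and let $\mu_k$ be the conditional law of $d_k$ given $\F_{k-1}$. Put
\begin{equation}\label{eq:Srho}
S(d):=d_1+\dots+d_N,\qquad \rho(d):=\mu_1*\dots*\mu_N .
\end{equation}
If each $d_k$ is independent of $\F_{k-1}$, then $\rho(d)$ is the law of $S(d)$. In general it is a random probability measure, which we call the {\em accompanying law}. Given a probability measure $\mu$ on $X$, we say that {\em the principle of conditioning holds for $(X,\mu)$} if
\begin{equation}\label{eq:PoC}
\rho(d^n)\to\mu\ \text{ in probability}\qquad\Longrightarrow\qquad S(d^n)\to\mu\ \text{ in distribution}
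\end{equation}
for all finite adapted sequences $d^1,d^2,\dots$, whose lengths and filtrations may depend on $n$. The following result was proved on the line in \cite{Jak86} and in Hilbert spaces in \cite{Jak88}.

\begin{theorem}[Jakubowski]\label{thm:Jak}
Let $X$ be a separable Hilbert space and let $\mu$ be a law on $X$ whose characteristic functional has no zeros. Then \eqref{eq:PoC} holds.
\end{theorem}

The strength of \eqref{eq:PoC} is that its hypothesis can be checked one $\omega$ at a time, by a theorem on independent summands. Lindeberg's theorem gives the martingale central limit theorem in this way, and the classical criteria for infinitely divisible limits give theorems such as that of Brown and Eagleson \cite{BE}. Later uses include stable convergence of stochastic integrals \cite{PT} and stable limits for Markov chains \cite{EJV}; see also \cite{KW,Jak12}.

Beyond Hilbert spaces the principle can fail; to our knowledge this was first observed by Rosi\'nski \cite{Ros}. The available martingale limit theorems there rest on smoothness or on cotype. Rosi\'nski \cite{Ros} treated arrays in spaces with an equivalent uniformly smooth norm, and his theorem for $2$-smooth spaces remains the standard tool (see e.g.\ \cite{Big}). Cuny \cite{Cuny} treated stationary martingale differences in spaces that are $2$-smooth or of cotype $2$. We know of no earlier description of the exact scope of \eqref{eq:PoC}, and we address three questions.
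\begin{itemize}
\item In which Banach spaces does the principle hold?
\item For which limit laws does it hold?
\item Does it extend to convergence of processes?
\end{itemize}

The first question is answered by {\em decoupling}. The measure $\rho(d)$ is the conditional law of the sum $T(d)$ of a decoupled tangent sequence of $d$, and $X$ has the {\em decoupling property} if $\E\|S(d)\|^2\le D^2\,\E\|T(d)\|^2$ for all martingale difference sequences, with $D$ depending only on $X$. UMD spaces have this property \cite{MC}, and so does $L^1$ \cite{CV07}; it was studied systematically in \cite{CV,CG}. The second question is answered by arithmetic. We call $\mu$ {\em cancellative} if $\alpha*\beta=\alpha*\beta'=\mu$ implies $\beta=\beta'$. Our main result, Theorem \ref{thm:main}, is the equivalence
\[
\text{\eqref{eq:PoC} holds for }(X,\mu)\iff X\text{ has the decoupling property and }\mu\text{ is cancellative}.
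\]

Section \ref{sec:prelim} collects the known facts that we use.

Section \ref{sec:main} contains the main theorem and its proof. The geometric half is Theorem \ref{thm:tight}: tightness passes from the sums $T(d)$ to the sums $S(d)$ exactly in spaces with the decoupling property. Decoupling inequalities are known to transfer convergence to zero; for instance, Bod\'o and Yaroslavtsev \cite{BY} characterized UMD by the transfer of such convergence between tangent processes. Tightness needs more, namely control of the distance to finite-dimensional subspaces. One would like to apply the inequality in a quotient of $X$, but the property does not pass to quotients: $\ell^1$ has it and $c_0$ does not. One could instead subtract a finite rank operator, but without the approximation property there may be no suitable operator even for a single random vector \cite{FJPP}. We let the operator {\em depend on the past} and compute it by least squares regression on the conditional laws seen so far. In every direction the variance of the residual is at most twice the variance of the sum, with no dependence on the rank. This leads to an approximation theorem valid in all separable Banach spaces (Theorem \ref{thm:approx}).

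The arithmetic half is Proposition \ref{prop:ident}. The classical argument divides $e^{i\langle S(d),x^*\rangle}$ by the product of the conditional characteristic functionals, which is impossible when this product tends to zero. We restart that argument at a bounded number of predictable times. Cancellation allows us to join the pieces, because it makes the convolution of the future conditional laws almost a function of the past ones.

In Section \ref{sec:func} we answer the third question, for limits with independent increments. In Section \ref{sec:clt} we derive a martingale central limit theorem that covers nonstationary arrays in $L^p$ for all $1\le p<\infty$. Section \ref{sec:ex} contains examples. One of them shows that Theorem \ref{thm:main} goes beyond Theorem \ref{thm:Jak} already for $X=\R$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a real separable Banach space. The Euclidean norm on $\R^m$ is written $|\cdot|$, and $\langle\cdot,\cdot\rangle$ denotes both duality and the Euclidean inner product.

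\subsection{Probability measures}
Let $\mathcal P(X)$ be the Polish space of Borel probability measures on $X$ with the topology of weak convergence, and let $\pr$ be the Prokhorov metric. Convolution is continuous on $\mathcal P(X)\times\mathcal P(X)$. We write $\widehat\mu(x^*):=\int e^{i\langle x,x^*\rangle}\ud\mu(x)$. A tight sequence converges as soon as its characteristic functionals converge pointwise.

\begin{lemma}\label{lem:meas}
\begin{enumerate}[\rm (i)]
\item A family $(Y_i)$ of random vectors is tight if for every $\eps>0$ there is a compact set $K$ with $\sup_i\PP(\operatorname{dist}(Y_i,K)>\eps)\le\eps$.
\item If $(\alpha_n*\beta_n)$ is tight, then $(\alpha_n*\delta_{a_n})$ is tight for some $a_n\in X$. If $(\alpha_n)$ and $(\alpha_n*\beta_n)$ are tight, then so is $(\beta_n)$.
\item Let $G,H$ be centered Gaussian vectors with $\E\langle H,x^*\rangle^2\le\E\langle G,x^*\rangle^2$ for all $x^*\in X^*$. Then $\PP(H\notin K)\le\PP(G\notin K)$ for every closed convex symmetric set $K$.
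\item If $\alpha*\beta=\alpha$, then $\beta=\delta_0$.
\end{enumerate}
\end{lemma}

For (i)--(iii) see \cite[Theorem 3.2.2]{EK}, \cite[Theorems III.2.1 and III.2.2]{Par} and \cite[Theorem 3.3.6]{Bog}, respectively. In (iv) one has $\widehat\beta=1$ near the origin, so every functional vanishes $\beta$-a.s.

\begin{definition}\label{def:canc}
A law $\mu\in\mathcal P(X)$ is {\em cancellative} if, for $\alpha,\beta,\beta'\in\mathcal P(X)$, the equalities $\alpha*\beta=\alpha*\beta'=\mu$ imply $\beta=\beta'$.
\end{definition}

If $\widehat\mu\ne0$ on a dense subset of $X^*$, then $\mu$ is cancellative, since $\widehat\beta=\widehat{\beta'}$ on that subset. In particular all infinitely divisible laws are cancellative.

\subsection{Sums of independent symmetric vectors}

\begin{lemma}\label{lem:sym}
Let $\eta_1,\dots,\eta_N$ be independent symmetric random vectors with sum $T$. Let $E_1,\dots,E_N$ be symmetric Borel sets, possibly empty, and put $T':=\sum_k\eta_k\one_{E_k}(\eta_k)$. Let $K$ be closed, convex and symmetric. Then
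\begin{enumerate}[\rm (i)]
\item $\PP(T'\notin K)\le2\PP(T\notin K)$ and $\E\|T'\|^2\le\E\|T\|^2$;
\item $\PP(\eta_k\notin K\text{ for some }k)\le2\PP(T\notin K)$;
\item there is a universal $c>0$ such that, if $\|\eta_k\|\le r$ for all $k$ and $\PP(\|T\|>t)\le c$, then $\E\|T\|^4\le c^{-1}(r^4+t^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $T'$ is the midpoint of $T$ and $2T'-T$, which have the same law. This gives (i). On the event that $k$ is the first index with $\eta_k\notin K$, the vectors $T$ and $2\eta_k-T$ have the same law and midpoint $\eta_k$. Summing over $k$ gives (ii). Part (iii) is Hoffmann-J{\o}rgensen's inequality \cite[Proposition 6.8]{LT}.
\end{proof}

\subsection{Decoupled tangent sequences}\label{subsec:tangent}
Let $d=(d_k)_{k=1}^N$ be adapted, with regular conditional laws $\mu_k=\mu_k(\omega)$. Note that $\mu_k$ is $\F_{k-1}$-measurable. If $f_k:\Omega\times X\to X$ is $\F_{k-1}\otimes\mathcal B(X)$-measurable, then the conditional law of $f_k(\cdot,d_k)$ is the image of $\mu_k(\omega)$ under $f_k(\omega,\cdot)$. We call $d$ {\em conditionally symmetric} if all $\mu_k$ are symmetric.

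Equip $\Omega\times X^N$ with the measure $\PP(\mathrm d\omega)\bigotimes_k\mu_k(\omega)(\mathrm dx_k)$, and put $e_k:=x_k$ and $\overline\F_k:=\sigma(\F_k,e_1,\dots,e_k)$. Then $e=(e_k)$ is the {\em decoupled tangent sequence} of $d$ (see \cite{KW,dlPG}). Given $\F_N$, the sum
\[
T(d):=e_1+\dots+e_N
\]
has law $\rho(d)$. For every Borel set $E$ one has (see \cite[Lemma 1]{Hit} or \cite[Theorem 5.2.1]{KW})
\begin{equation}\label{eq:max}
\PP(d_k\in E\text{ for some }k)\le2\,\PP(e_k\in E\text{ for some }k).
\end{equation}

We also use the usual symmetrization of tangent sequences. By Fubini's theorem, given $\overline\F_{k-1}$ the vectors $d_k$ and $e_k$ are independent with common law $\mu_k$. Hence $d-e$ is conditionally symmetric with respect to $(\overline\F_k)$, and
\begin{equation}\label{eq:symm}
S(d)=S(d-e)+T(d),\qquad T(d-e)\overset{\rm law}{=}T'-T'',
\end{equation}
where $T'$ and $T''$ are conditionally independent given $\F_N$ and each has conditional law $\rho(d)$.

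\subsection{The decoupling property}

\begin{definition}\label{def:dec}
The space $X$ has the {\em decoupling property} if there is $D\ge1$ such that every finite square integrable $X$-valued martingale difference sequence $d$ satisfies
\begin{equation}\label{eq:dec}
\E\|S(d)\|^2\le D^2\,\E\|T(d)\|^2=D^2\,\E\int\|x\|^2\ud\rho(d)(x).
\end{equation}
\end{definition}

By \cite{CV}, any other exponent $1\le p<\infty$ defines the same class of spaces. It suffices to check \eqref{eq:dec} for conditionally symmetric sequences, at the cost of doubling $D$. Indeed, for martingale differences $\E(T(d)\mid\F_N)=0$, so that $\E\|S(d)\|^2\le\E\|S(d-e)\|^2$, while $\E\|T(d-e)\|^2\le4\E\|T(d)\|^2$ by \eqref{eq:symm}.

\section{The principle of conditioning}\label{sec:main}

Here are the two main results.

\begin{theorem}\label{thm:main}
Let $X$ be a separable Banach space and $\mu\in\mathcal P(X)$. The principle of conditioning holds for $(X,\mu)$ if and only if $X$ has the decoupling property and $\mu$ is cancellative.
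\end{theorem}

\begin{theorem}\label{thm:tight}
A separable Banach space $X$ has the decoupling property if and only if, for every family $(d^i)_{i\in I}$ of finite $X$-valued adapted sequences, tightness of $(T(d^i))_{i\in I}$ implies tightness of $(S(d^i))_{i\in I}$.
\end{theorem}

Tightness is treated in Subsections \ref{subsec:approx} and \ref{subsec:tight}, the limit is identified in Subsection \ref{subsec:ident}, and the counterexamples are built in Subsection \ref{subsec:nec}. The parts are assembled in Subsection \ref{subsec:proof}.

\subsection{Non-anticipating approximation}\label{subsec:approx}
This subsection concerns independent summands only. Let $\K\subset\mathcal P(X)$ be compact with $\delta_0\in\K$, and let $r>0$. Denote by $\mathcal S(\K,r)$ the set of finite strings $(\mu_1,\dots,\mu_N)$ of symmetric laws concentrated on $\{\|x\|\le r\}$ such that $\mu_1*\dots*\mu_k\in\K$ for every $k\le N$. With such a string we associate independent vectors $\eta_k$ with laws $\mu_k$, and their partial sums $T_0=0,T_1,\dots,T_N$. Since $\K$ is tight, Lemma \ref{lem:sym}(iii) gives a finite constant $M(\K,r)$ such that
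\begin{equation}\label{eq:M}
\E\|T_k\|^4\le M(\K,r)^4\qquad\text{for all strings in }\mathcal S(\K,r)\text{ and all }k.
\end{equation}

\begin{theorem}\label{thm:approx}
Let $X$ be any separable Banach space, let $\K$ be as above, and let $\eps>0$. There are $r\in(0,1]$, integers $m,L$, an operator $U\in\mathcal L(X,\R^m)$, a compact set $\mathcal A\subset\mathcal L(\R^m,X)$, and a rule assigning to each string in $\mathcal S(\K,r)$ operators $A_1,\dots,A_N\in\mathcal A$, such that
\begin{enumerate}[\rm (i)]
\item $A_k$ is a Borel function of $(\mu_1,\dots,\mu_{k-1})$ alone;
\item $\{1,\dots,N\}$ splits into at most $L$ intervals on each of which $A_k$ is constant;
\item $\E\bigl\|\sum_{k=1}^N(\eta_k-A_kU\eta_k)\bigr\|^2\le\eps$.
\end{enumerate}
\end{theorem}

Property (ii) will be used as follows. For $a>0$ the set
\[
K_a:=\{A^1z_1+\dots+A^Lz_L:\ A^l\in\mathcal A,\ |z_l|\le2a\}
\]
is compact, and for any vectors $y_1,\dots,y_N\in X$,
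\begin{equation}\label{eq:Ka}
\max_{k\le N}|U(y_1+\dots+y_k)|\le a\quad\Longrightarrow\quad\sum_{k=1}^NA_kUy_k\in K_a .
\end{equation}

The proof rests on the next lemma. It adapts to blocks of random vectors the familiar telescoping estimate for recursive least squares (compare \cite{AW,Vovk}).

\begin{lemma}\label{lem:rls}
Let $\eta_1,\dots,\eta_N\in L^2(\Omega;X)$ be independent and centered, with partial sums $T_j$. Let $U\in\mathcal L(X,\R^m)$ and $\delta>0$. Split $\{1,\dots,N\}$ into intervals $(j,j']$, called blocks, each satisfying $\sum_{j<k\le j'}\E|U\eta_k|^2\le\delta$. Define
\[
B_jz:=\E\bigl(\langle UT_j,z\rangle T_j\bigr)\quad(z\in\R^m),\qquad \Gamma_j:=\delta I+UB_j,
\]
and let $A_k:=B_j\Gamma_j^{-1}$ for $k$ in the block $(j,j']$. Then $R:=\sum_k(\eta_k-A_kU\eta_k)$ satisfies
\begin{equation}\label{eq:rls}
\E\langle R,x^*\rangle^2\le2\delta|z|^2+2\,\E\bigl(\langle T_N,x^*\rangle-\langle UT_N,z\rangle\bigr)^2,\qquad x^*\in X^*,\ z\in\R^m.
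\end{equation}
\end{lemma}

\begin{proof}
The matrix $\Gamma_j$ is symmetric and $\Gamma_j\ge\delta I$. Fix $x^*$ and put
\begin{align*}
J_j(z)&:=\delta|z|^2+\sum_{k\le j}\E\bigl(\langle\eta_k,x^*\rangle-\langle U\eta_k,z\rangle\bigr)^2\\
&=\langle\Gamma_jz,z\rangle-2\langle B_jz,x^*\rangle+\E\langle T_j,x^*\rangle^2 .
\end{align*}
This function is minimal at $z_j:=\Gamma_j^{-1}B_j^*x^*$, and $J_j(z)\ge\min J_j+\delta|z-z_j|^2$. For $k$ in the block $(j,j']$ we have $\langle A_kUx,x^*\rangle=\langle Ux,z_j\rangle$ for all $x\in X$. By the assumption on the blocks, $\delta|z-z_j|^2\ge\sum_{j<k\le j'}\E\langle U\eta_k,z-z_j\rangle^2$. Therefore, for every $z$,
\begin{align*}
J_{j'}(z)&\ge\min J_j+\sum_{j<k\le j'}\E\Bigl[\langle U\eta_k,z-z_j\rangle^2+\bigl(\langle\eta_k,x^*\rangle-\langle U\eta_k,z\rangle\bigr)^2\Bigr]\\
&\ge\min J_j+\frac12\sum_{j<k\le j'}\E\langle\eta_k-A_kU\eta_k,x^*\rangle^2 ,
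\end{align*}
where we used $a^2+b^2\ge(a+b)^2/2$. Minimize over $z$ and sum over the blocks. As $\min J_0=0$, we obtain $\E\langle R,x^*\rangle^2\le2\min J_N$, which is \eqref{eq:rls}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $(x_i^*)_{i\ge1}$ be a sequence in the unit ball of $X^*$ that separates points, and let $M:=M(\K,1)$. We define a rule for every $m$, and then choose $m$ and $r$.

{\em Step 1: the rule.} Fix $m$. Put $Ux:=(\langle x,x_i^*\rangle)_{i\le m}$ and $\delta:=1/m$. Consider a string in $\mathcal S(\K,r)$ with $r\le1/(2m)$. The numbers $a_k:=\E|U\eta_k|^2$ satisfy $a_k\le mr^2\le\delta/2$ and $\sum_ka_k\le mM^2$. Take as blocks the level sets of
\[
k\mapsto\bigl\lfloor2(a_1+\dots+a_{k-1})/\delta\bigr\rfloor .
\]
There are at most $L:=\lfloor2m^2M^2\rfloor+1$ blocks, and the $a_k$ sum to at most $\delta$ over each of them. Define $A_k$ and $R$ as in Lemma \ref{lem:rls}. Then (i) and (ii) hold, and the rule does not depend on $r$.

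The set $\K':=\{\nu\in\K:\int\|x\|^4\ud\nu\le M^4\}$ is compact. For $\nu\in\K'$ let $B(\nu)z:=\int\langle Ux,z\rangle x\ud\nu(x)$. By Skorokhod's representation theorem and uniform integrability, $B:\K'\to\mathcal L(\R^m,X)$ is norm continuous. Hence
\[
\mathcal A:=\{B(\nu)(\delta I+UB(\nu))^{-1}:\nu\in\K'\}
\]
is compact. It contains every $A_k$.

{\em Step 2: the limit $r\to0$.} Keep $m$ fixed and let
\[
s_m:=\lim_{r\downarrow0}\ \sup_{\mathcal S(\K,r)}\E\|R\|^2 .
\]
The vector $\sum_kA_kU\eta_k$ is a sum of at most $L$ terms of the form $AU(T_{j'}-T_j)$ with $A\in\mathcal A$. By \eqref{eq:M} these vectors are bounded in $L^4$, uniformly over the strings. By \eqref{eq:Ka} and Kolmogorov's maximal inequality they form a tight family. The same two statements hold for $T_N$, and hence for $R$. In particular $s_m<\infty$.

Choose strings in $\mathcal S(\K,r_n)$, with $r_n\to0$, along which $\E\|R\|^2\to s_m$. After passing to a subsequence, $T_N$ and $R$ converge in distribution to some vectors $G_m$ and $H_m$. The $L^4$ bounds imply that the second moments of the norm and of every functional converge too. Both $T_N$ and $R$ are sums of independent centered vectors of norm at most $c_mr_n$, where $c_m:=1+\sup_{A\in\mathcal A}\|AU\|$. So Lindeberg's theorem, applied to each functional, shows that $G_m$ and $H_m$ are centered Gaussian. The law of $G_m$ belongs to $\K'$, and $\E\|H_m\|^2=s_m$.

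Apply \eqref{eq:rls} first with $z=0$, and then with $x^*=x_i^*$ and $z$ the $i$th unit vector. In the limit we get
\begin{equation}\label{eq:dom}
\E\langle H_m,x^*\rangle^2\le2\,\E\langle G_m,x^*\rangle^2\quad(x^*\in X^*),\qquad\E\langle H_m,x_i^*\rangle^2\le\frac2m\quad(i\le m).
\end{equation}

{\em Step 3: the limit $m\to\infty$.} The sequence $(G_m)$ is tight, and the closed convex symmetric hull of a compact set is compact. By Lemma \ref{lem:meas}(iii) and the first part of \eqref{eq:dom}, the sequence $(H_m)$ is tight and $\E\|H_m\|^4\le4M^4$. By the second part of \eqref{eq:dom}, every limit point of $(H_m)$ is annihilated a.s.\ by all $x_i^*$. Thus $H_m\to0$ in probability, and $s_m=\E\|H_m\|^2\to0$. Choose $m$ with $s_m<\eps$, and then $r$ so small that (iii) holds.
\end{proof}

\subsection{Tightness}\label{subsec:tight}

\begin{proposition}\label{prop:tight}
Let $X$ have the decoupling property. If $(T(d^i))_{i\in I}$ is tight, then so is $(S(d^i))_{i\in I}$.
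\end{proposition}

\begin{proof}
Sums and differences of tight families are tight. By \eqref{eq:symm} we may therefore assume that all $d^i$ are conditionally symmetric. Fix $\eps\in(0,1)$ and write $d=d^i$. None of the sets and constants chosen below depends on $i$.

{\em Step 1: localization.} Choose compact convex symmetric sets $Q_j$ with $\PP(T(d)\notin Q_j)\le\eps4^{-j}$ for $j\ge1$. For $b>0$ the set
\[
\K_b:=\{\nu\in\mathcal P(X):\nu(X\setminus Q_j)\le b2^{-j}\text{ for all }j\ge1\}
\]
is compact and contains $\delta_0$. Markov's inequality gives $\PP(\rho(d)\notin\K_1)\le\eps$. The events
\[
\Omega_k:=\{\mu_1*\dots*\mu_l\in\K_2\text{ for all }l\le k\}\in\F_{k-1}
\]
decrease in $k$, and by Lemma \ref{lem:sym}(i) they all occur when $\rho(d)\in\K_1$. By \eqref{eq:max} and Lemma \ref{lem:sym}(ii),
\[
\PP(d_k\notin Q_1\text{ for some }k)\le4\PP(T(d)\notin Q_1)\le\eps.
\]
Consequently $d'_k:=d_k\one_{\Omega_k}\one_{Q_1}(d_k)$ satisfies $\PP(S(d')\ne S(d))\le2\eps$.

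Let $r_0\ge1$ be the radius of a ball about $0$ containing $Q_1$, and put $M:=M(\K_4,r_0)$. Apply Theorem \ref{thm:approx} to $\K_4$, with $\eps^3/D^2$ in place of $\eps$, to get $r,m,L,U,\mathcal A$. Split
\[
d'_k=u_k+v_k,\qquad u_k:=d'_k\one_{\{\|d'_k\|\le r\}} .
\]
By Lemma \ref{lem:sym}(i) and the definition of $\Omega_k$, for every $\omega$ the conditional laws of $d'$ form a string in $\mathcal S(\K_4,r_0)$, and those of $u$ form a string in $\mathcal S(\K_4,r)$.

{\em Step 2: large terms.} By compactness there are $y_1^*,\dots,y_q^*$ in the unit ball of $X^*$ such that $\max_l|\langle x,y_l^*\rangle|>r/2$ for all $x\in Q_1$ with $\|x\|\ge r$. Then
\[
\E\#\{k:v_k\ne0\}\le\frac4{r^2}\sum_{l\le q}\sum_k\E\langle d'_k,y_l^*\rangle^2=\frac4{r^2}\sum_{l\le q}\E\langle T(d'),y_l^*\rangle^2\le\frac{4qM^2}{r^2}.
\]
Put $n_0:=4qM^2/(r^2\eps)$. With probability at least $1-\eps$ at most $n_0$ of the $v_k$ are nonzero, and then $S(v)\in n_0Q_1$.

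{\em Step 3: small terms.} Let $A_k(\omega)$ be the operators that Theorem \ref{thm:approx} assigns to the conditional laws of $u$. They are $\F_{k-1}$-measurable. So $w_k:=u_k-A_kUu_k$ is a bounded martingale difference sequence, and Theorem \ref{thm:approx}(iii) says that
\[
\int\|x\|^2\ud\rho(w)(x)\le\eps^3/D^2\qquad\text{for every }\omega.
\]
By \eqref{eq:dec} we get $\E\|S(w)\|^2\le\eps^3$, and hence $\PP(\|S(w)\|>\eps)\le\eps$.

The partial sums of $(Uu_k)$ form an $\R^m$-valued martingale whose final value has second moment $\E|UT(u)|^2\le\|U\|^2M^2$. By Doob's inequality and \eqref{eq:Ka}, with $a:=\|U\|M\eps^{-1/2}+1$ we have $\sum_kA_kUu_k\in K_a$ with probability at least $1-\eps$.

Since $S(d')=S(v)+\sum_kA_kUu_k+S(w)$, the three steps give
\[
\PP\bigl(\operatorname{dist}(S(d),n_0Q_1+K_a)>\eps\bigr)\le5\eps .
\]
The set $n_0Q_1+K_a$ is compact, and Lemma \ref{lem:meas}(i) finishes the proof.
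\end{proof}

\subsection{Identification of the limit}\label{subsec:ident}
No geometric assumption is needed in this subsection.

\begin{proposition}\label{prop:ident}
Let $\mu\in\mathcal P(X)$ be cancellative, and suppose that $\rho(d^n)\to\mu$ in probability. Then $\E e^{i\langle S(d^n),x^*\rangle}\to\widehat\mu(x^*)$ for every $x^*\in X^*$.
\end{proposition}

We first show that cancellation is stable under small errors.

\begin{lemma}\label{lem:cofactor}
Let $\mu$ be cancellative, $x^*\in X^*$ and $\eps>0$. There are $\theta>0$ and a Borel function $h:\mathcal P(X)\to\mathbb C$ with $|h|\le1$ such that
\[
\pr(\alpha*\beta,\mu)<\theta\quad\Longrightarrow\quad|\widehat\beta(x^*)-h(\alpha)|\le\eps .
\]
\end{lemma}

\begin{proof}
We claim that for some $\theta>0$ the conditions $\pr(\alpha*\beta,\mu)<\theta$ and $\pr(\alpha*\beta',\mu)<\theta$ imply $|\widehat\beta(x^*)-\widehat{\beta'}(x^*)|\le\eps$. Otherwise there are laws with $\alpha_n*\beta_n\to\mu$, $\alpha_n*\beta_n'\to\mu$ and $|\widehat{\beta_n}(x^*)-\widehat{\beta'_n}(x^*)|>\eps$. These relations survive if we translate $\alpha_n$ by $a_n$ and translate $\beta_n,\beta'_n$ by $-a_n$. By Lemma \ref{lem:meas}(ii) we may thus assume that all three sequences are tight. Limit points along a common subsequence satisfy $\alpha*\beta=\alpha*\beta'=\mu$ and $\beta\ne\beta'$, a contradiction.

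Fix a dense sequence $(\nu_j)$ in $\mathcal P(X)$. Let $h(\alpha):=\widehat{\nu_j}(x^*)$ for the least $j$ with $\pr(\alpha*\nu_j,\mu)<\theta$, and let $h(\alpha):=0$ if there is no such $j$. The set $\{\beta:\pr(\alpha*\beta,\mu)<\theta\}$ is open, so it contains some $\nu_j$ whenever it is nonempty. The claim now gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ident}]
Fix $x^*$ and an integer $q\ge1$ with $|\widehat\mu(x^*/q)|>1/2$, and put $b:=2q^2$. Fix $\eps>0$ and take $\theta,h$ from Lemma \ref{lem:cofactor}. We drop the index $n$ and write $\rho:=\rho(d)$. Put $\varphi_k:=\widehat{\mu_k}(x^*)$, and for $0\le k\le N$ let
\[
W_k:=e^{i\langle d_1+\dots+d_k,x^*\rangle},\qquad\Psi_k:=\prod_{j>k}\varphi_j,\qquad\psi_k:=h(\mu_1*\dots*\mu_k).
\]
Then $\psi_0=h(\delta_0)$ is a constant. For $k\ge1$ the variables $\varphi_k$ and $\psi_k$ are $\F_{k-1}$-measurable, and $\E(W_k\mid\F_{k-1})=W_{k-1}\varphi_k$. The error $\Delta:=\max_k|\Psi_k-\psi_k|$ is at most $2$, and it is at most $\eps$ on the event $\{\pr(\rho,\mu)<\theta\}$. Hence
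\begin{equation}\label{eq:Delta}
\limsup_{n\to\infty}\E\Delta\le\eps .
\end{equation}

{\em Step 1: predictable times.} Let $\tau_0:=0$ and
\[
\tau_l:=N\wedge\inf\Bigl\{k>\tau_{l-1}:\Bigl|\prod_{\tau_{l-1}<j\le k}\varphi_j\Bigr|\le\frac12\Bigr\},\qquad l\ge1.
\]
The events $\{\tau_l=k\}$ and $\{\tau_l>k\}$ depend only on $\varphi_1,\dots,\varphi_k$, so they belong to $\F_{k-1}$.

From $1-\cos(qt)\le q^2(1-\cos t)$ it follows that every law $\nu$ satisfies
\[
1-|\widehat\nu(x^*)|^2\le q^2\bigl(1-|\widehat\nu(x^*/q)|^2\bigr).
\]
If $\tau_b<N$, apply this to the convolution of the $\mu_j$ over each interval $(\tau_{l-1},\tau_l]$ with $l\le b$. We get $|\widehat\rho(x^*/q)|^2\le(1-\frac3{4q^2})^b\le e^{-3/2}<\frac14$. By the choice of $q$,
\begin{equation}\label{eq:blocks}
\PP(\tau_b<N)\to0\qquad\text{as }n\to\infty .
\end{equation}

{\em Step 2: one interval.} Let $s:=\tau_{l-1}$ and $t:=\tau_l$. We show that
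\begin{equation}\label{eq:oneblock}
|\E W_t\psi_t-\E W_s\psi_s|\le3\,\E\Delta .
\end{equation}
Only the event $F:=\{s<t\}$ contributes to the left side. Since $\{s<t=k\}\in\F_{k-1}$, summation over $k$ gives
\begin{equation}\label{eq:a}
\E\one_FW_t\psi_t=\E\one_FW_{t-1}\varphi_t\psi_t .
\end{equation}
Put $\Pi_k:=\prod_{s<j\le k}\varphi_j$, so that $|\Pi_k|>1/2$ for $s\le k<t$. The event $\{s<k<t\}$ belongs to $\F_{k-1}$, and on this event $\psi_s$, $\Pi_{k-1}$ and $\Pi_k$ are $\F_{k-1}$-measurable. Therefore
\[
\E\one_{\{s<k<t\}}\psi_s\Bigl(\frac{W_k}{\Pi_k}-\frac{W_{k-1}}{\Pi_{k-1}}\Bigr)=0 ,
\]
and summation over $k$ gives
\begin{equation}\label{eq:b}
\E\one_FW_s\psi_s=\E\one_FW_{t-1}\psi_s/\Pi_{t-1} .
\end{equation}
On $F$ we have $\varphi_t\Psi_t=\Psi_s/\Pi_{t-1}$, whence $|\varphi_t\psi_t-\psi_s/\Pi_{t-1}|\le\Delta+2\Delta$. Together with \eqref{eq:a} and \eqref{eq:b} this proves \eqref{eq:oneblock}.

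{\em Step 3: conclusion.} Sum \eqref{eq:oneblock} over $l=1,\dots,b$. Since $\Psi_0=\widehat\rho(x^*)$ and $\Psi_N=1$, we obtain
\[
|\E W_N-\E\widehat\rho(x^*)|\le(3b+2)\,\E\Delta+2\PP(\tau_b<N).
\]
By \eqref{eq:Delta} and \eqref{eq:blocks}, the upper limit of the right side is at most $(3b+2)\eps$. The number $b$ does not depend on $\eps$, and $\E\widehat\rho(x^*)\to\widehat\mu(x^*)$. The proposition follows.
\end{proof}

\subsection{Necessity of the two conditions}\label{subsec:nec}
Non-unique factorization obstructs the principle already for two summands. We claim no novelty for this simple observation.

\begin{proposition}\label{prop:noncanc}
If $\mu$ is not cancellative, then there is an adapted pair $d=(d_1,d_2)$ such that $\rho(d)=\mu$ identically and the law of $S(d)$ is not $\mu$.
\end{proposition}

\begin{proof}
Let $\alpha*\beta=\alpha*\beta'=\mu$ with $\widehat\beta(x^*)\ne\widehat{\beta'}(x^*)$. The function $e^{i\langle x,x^*\rangle}$ has no zeros, so there is a Borel set $E$ with $z:=\int_Ee^{i\langle x,x^*\rangle}\ud\alpha(x)\ne0$. Let $d_1$ have law $\alpha$. Given $d_1$, let $d_2$ have law $\beta$ if $d_1\in E$ and law $\beta'$ otherwise. In the natural filtration $\rho(d)=\mu$, whereas
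\[
\E e^{i\langle S(d),x^*\rangle}=\widehat\mu(x^*)+z\bigl(\widehat\beta(x^*)-\widehat{\beta'}(x^*)\bigr)\ne\widehat\mu(x^*).\qedhere
\]
\end{proof}

The next statement comes from a good-$\lambda$ extrapolation of the kind used in \cite{Bur,CV}. We include the argument for completeness.

\begin{proposition}\label{prop:nondec}
Suppose that $X$ fails the decoupling property. Then for every $\delta\in(0,1]$ there is a finite conditionally symmetric sequence $d$ such that
\begin{equation}\label{eq:small}
\max_k\|d_k\|\le\delta\quad\text{and}\quad\int\|x\|^2\ud\rho(d)(x)\le\delta^2\qquad\text{a.s.},
\end{equation}
and $\PP(\|S(d)\|>1)>1/18$.
\end{proposition}

\begin{proof}
Assume that for some $\delta$ the bounds \eqref{eq:small} always imply $\PP(\|S(d)\|>1)\le1/18$. Let $d$ be any square integrable conditionally symmetric sequence, with partial sums $S_k$. Put
\[
S^*:=\max_k\|S_k\|,\qquad d^*:=\max_k\|d_k\|,\qquad\sigma_k^2:=\int\|x\|^2\ud(\mu_1*\dots*\mu_k)(x).
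\]
Then $\sigma_k$ is $\F_{k-1}$-measurable, and it is nondecreasing in $k$ by Lemma \ref{lem:sym}(i).

Fix $\lambda>0$. Let $\tau$ and $\tau'$ be the first indices at which $\|S_k\|$ exceeds $\lambda$ and $3\lambda$, respectively, with $\inf\varnothing=\infty$. If $\PP(\tau=j)>0$, consider under $\PP(\,\cdot\mid\tau=j)$ the sequence
\[
d'_k:=\lambda^{-1}d_k\one_{\{\|d_k\|\le\delta\lambda\}}\one_{\{k\le\tau',\ \sigma_k\le\delta\lambda\}},\qquad j<k\le N.
\]
Conditioning on an event in $\F_j$ does not change $\mu_k$ for $k>j$. So $d'$ is conditionally symmetric, and by Lemma \ref{lem:sym}(i) it satisfies \eqref{eq:small}. On the event $\{\tau=j,\ S^*>3\lambda,\ \sigma_N\vee d^*\le\delta\lambda\}$ we have $\|S_j\|\le2\lambda$, and so $\|S(d')\|=\|S_{\tau'}-S_j\|/\lambda>1$. Using the assumption and summing over $j$, we find
\[
\PP(S^*>3\lambda)\le\tfrac1{18}\PP(S^*>\lambda)+\PP(\sigma_N\vee d^*>\delta\lambda).
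\]
Integration against $2\lambda\ud\lambda$ yields $\E(S^*)^2\le18\delta^{-2}\bigl(\E\sigma_N^2+\E(d^*)^2\bigr)$. Here $\E\sigma_N^2=\E\|T(d)\|^2$, and $\E(d^*)^2\le4\E\|T(d)\|^2$ by \eqref{eq:max} and Lemma \ref{lem:sym}(ii). Thus \eqref{eq:dec} holds for conditionally symmetric sequences with $D^2=90\delta^{-2}$. Hence $X$ has the decoupling property, contrary to the hypothesis.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:tight}}\label{subsec:proof}
Suppose first that $X$ has the decoupling property. Proposition \ref{prop:tight} is the corresponding half of Theorem \ref{thm:tight}. Let $\mu$ be cancellative and let $\rho(d^n)\to\mu$ in probability. By bounded convergence, $T(d^n)\to\mu$ in distribution. So $(S(d^n))$ is tight, and Proposition \ref{prop:ident} shows that $S(d^n)\to\mu$ in distribution.

If $\mu$ is not cancellative, then \eqref{eq:PoC} fails by Proposition \ref{prop:noncanc}.

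Finally, suppose that $X$ fails the decoupling property, and let $d^n$ be given by Proposition \ref{prop:nondec} with $\delta=1/n$. Then $T(\sqrt n\,d^n)\to0$ in $L^2$, while $\PP(\|S(\sqrt n\,d^n)\|>\sqrt n)>1/18$. This completes the proof of Theorem \ref{thm:tight}. Given any $\mu\in\mathcal P(X)$, append to $d^n$ one more term, with law $\mu$ and independent of the past. The new accompanying laws $\rho(d^n)*\mu$ tend to $\mu$ in probability. If the new sums converged to $\mu$ in distribution, then Lemma \ref{lem:meas}(ii) and (iv) would give $S(d^n)\to0$ in probability, which is false. So \eqref{eq:PoC} fails for $(X,\mu)$. \qed

\begin{remark}
If $\mu$ is centered Gaussian, the appended term can be replaced by $n$ independent identically distributed Gaussian terms. Hence the decoupling property is necessary even if \eqref{eq:PoC} is required only for one Gaussian law and for infinitesimal, conditionally symmetric martingale arrays.
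\end{remark}

\begin{remark}\label{rem:random}
Theorem \ref{thm:main} also applies to sums $\sum_{\kappa_n<k\le\kappa_n'}d^n_k$ between finite stopping times, with the convolution taken over the same range. To see this, multiply $d_k^n$ by the predictable indicator of the range, and cut the sequence at a deterministic $N_n$ with $\PP(\kappa'_n>N_n)\le1/n$.
\end{remark}

\section{Convergence of processes}\label{sec:func}

Let $Z=(Z_t)_{t\ge0}$ be an $X$-valued c\`adl\`ag, stochastically continuous process with independent increments and $Z_0=0$. Denote the law of $Z_t-Z_s$ by $\zeta_{s,t}$. For each $n$, let $(d_k^n)_{k\ge1}$ be adapted to $(\F^n_k)_{k\ge0}$, with conditional laws $\mu^n_k$. Let $(\kappa_n(t))_{t\ge0}$ be finite stopping times that are nondecreasing and right-continuous in $t$, with $\kappa_n(0)=0$. Put
\[
S^n_t:=\sum_{k\le\kappa_n(t)}d_k^n,\qquad\rho^n_{s,t}:=\mathop{\ast}_{\kappa_n(s)<k\le\kappa_n(t)}\mu^n_k .
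\]

\begin{theorem}\label{thm:func}
Let $X$ have the decoupling property. If $\sup_{t\le u}\pr(\rho^n_{0,t},\zeta_{0,t})\to0$ in probability for every $u>0$, then $S^n\to Z$ in distribution in the Skorokhod space $\mathcal D(\R_+,X)$ with the $J_1$ topology.
\end{theorem}

\begin{proof}
{\em Step 1: increments.} The map $(s,t)\mapsto\zeta_{s,t}$ is continuous. The one-dimensional images of $\zeta_{s,t}$ are infinitely divisible, so $\widehat{\zeta_{s,t}}$ has no zeros. If $\alpha_n\to\zeta_{0,s}$ and $\alpha_n*\beta_n\to\zeta_{0,t}$ with $s\le t$, then $(\beta_n)$ is tight by Lemma \ref{lem:meas}(ii), and hence $\beta_n\to\zeta_{s,t}$. By compactness of $[0,u]$, for each $\eps>0$ there is therefore $\theta>0$ such that, for all $s\le t\le u$,
\[
\pr(\alpha,\zeta_{0,s})<\theta,\quad\pr(\alpha*\beta,\zeta_{0,t})<\theta\quad\Longrightarrow\quad\pr(\beta,\zeta_{s,t})<\eps .
\]
Since $\rho^n_{0,s}*\rho^n_{s,t}=\rho^n_{0,t}$, we conclude that
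\begin{equation}\label{eq:unif}
\sup_{s\le t\le u}\pr(\rho^n_{s,t},\zeta_{s,t})\to0\quad\text{in probability}.
\end{equation}

{\em Step 2: finite-dimensional distributions.} Let $0=t_0<\dots<t_l$. The space $X^l$ with the $\ell^2$-norm has the decoupling property. The $X^l$-valued adapted sequence
\[
\bigl(d^n_k\one_{\{\kappa_n(t_{j-1})<k\le\kappa_n(t_j)\}}\bigr)_{j\le l},\qquad k\ge1,
\]
has accompanying law $\bigotimes_j\rho^n_{t_{j-1},t_j}$. By \eqref{eq:unif} this law tends in probability to $\bigotimes_j\zeta_{t_{j-1},t_j}$, which is cancellative. By Theorem \ref{thm:main} and Remark \ref{rem:random}, the finite-dimensional distributions of $S^n$ converge to those of $Z$.

{\em Step 3: Aldous' condition.} By \cite[Theorems 16.10 and 16.11]{Kal}, it remains to show that $S^n_{\tau_n+h_n}-S^n_{\tau_n}\to0$ in probability, for positive constants $h_n\to0$ and uniformly bounded stopping times $\tau_n$ of the natural filtrations of $S^n$. By right-continuity,
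\[
\{\kappa_n(\tau_n)\le k\}=\bigcup_{t\in\mathbb Q_+}\{\tau_n<t\}\cap\{\kappa_n(t)\le k\}\in\F^n_k .
\]
So $\kappa_n(\tau_n)$ is a stopping time, and so is $\kappa_n(\tau_n+h_n)$. The increment in question has accompanying law $\rho^n_{\tau_n,\tau_n+h_n}$. This tends to $\delta_0$ in probability, by \eqref{eq:unif} and the uniform continuity of $\zeta$ on bounded sets. Apply Theorem \ref{thm:main} and Remark \ref{rem:random} with $\mu=\delta_0$.
\end{proof}

The decoupling property is necessary here as well. The sequences of Proposition \ref{prop:nondec} give a counterexample with $Z=0$.

\section{A martingale central limit theorem}\label{sec:clt}

In a space with the decoupling property, Theorem \ref{thm:main} converts any convergence criterion for independent arrays into one for adapted arrays. We give one instance.

Let $q>2$. The space $X$ satisfies {\em Rosenthal's inequality of order $q$} if there is $C$ such that
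\begin{equation}\label{eq:Ros}
\E\Bigl\|\sum_k\eta_k\Bigr\|^q\le C\Bigl(\E\|G\|^q+\sum_k\E\|\eta_k\|^q\Bigr)
\end{equation}
whenever the $\eta_k$ are finitely many independent centered vectors and $G$ is a centered Gaussian vector with the same covariance as their sum. This holds for every $q>2$ in spaces of cotype $2$, and for $q=p$ in $L^p$ with $p>2$; see \cite[Section 10.2]{LT}. The following result therefore applies to every separable $L^p$ with $1\le p<\infty$. For $p<2$ these spaces are not $2$-smooth, unless they are finite-dimensional.

\begin{corollary}\label{cor:clt}
Let $X$ have the decoupling property and satisfy \eqref{eq:Ros} for some $q>2$. Let $d^n$ be finite martingale difference sequences. Let $\gamma_n$ be random centered Gaussian measures on $X$ such that, almost surely,
\[
\int\langle x,x^*\rangle^2\ud\gamma_n(x)=\sum_k\int\langle x,x^*\rangle^2\ud\mu_k^n(x)\qquad\text{for all }x^*\in X^*.
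\]
If $\gamma_n\to\gamma$ in probability for a centered Gaussian measure $\gamma$, and
\[
\sum_k\E\bigl(\|d^n_k\|^q\mid\F^n_{k-1}\bigr)\to0\quad\text{in probability},
\]
then $S(d^n)\to\gamma$ in distribution.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} it suffices to show that $\rho(d^n)\to\gamma$ in probability. Realize all rows on one probability space, pass to a subsequence along which both hypotheses hold almost surely, and fix $\omega$. Let $T_n$, $G_n$ and $G$ have laws $\rho(d^n)(\omega)$, $\gamma_n(\omega)$ and $\gamma$.

Choose $y_1^*,y_2^*,\dots\in X^*$ that form an orthonormal basis of the closure of $X^*$ in $L^2(\gamma)$. Put $P_mx:=\sum_{j\le m}\langle x,y_j^*\rangle\,\E(\langle G,y_j^*\rangle G)$. Then $P_mG$ is the conditional expectation of $G$ given $(\langle G,y_j^*\rangle)_{j\le m}$, so $P_mG\to G$ in $L^q$.

Weak convergence of Gaussian measures implies convergence of their moments, by Fernique's theorem. Applying \eqref{eq:Ros} to the images of the summands under $I-P_m$, we get
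\[
\limsup_{n\to\infty}\E\|T_n-P_mT_n\|^q\le C\,\E\|G-P_mG\|^q .
\]
For fixed $m$, Lyapunov's theorem gives $P_mT_n\to P_mG$ in distribution. Letting $m\to\infty$, we conclude that $T_n\to G$ in distribution.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Spaces}
The decoupling property holds in UMD spaces and in $L^1$, and it passes to closed subspaces; see \cite{MC,CV07,CV}. In all these spaces \eqref{eq:PoC} holds for every cancellative law. The property fails in $c_0$ (see \cite{CV}), so in $c_0$ and in $C[0,1]$ the principle fails for every law.

Type $2$ is not sufficient either. In a space of type $2$ one has $\E\|T(d)\|^2\le C\sum_k\E\|d_k\|^2$ for martingale differences. Together with \eqref{eq:dec} this gives martingale type $2$, and hence reflexivity by \cite{Pis}. Thus the principle fails for every law on James' nonreflexive space of type $2$ \cite{James}.

\subsection{Laws}
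Let $\alpha$ be the law on $\R$ with characteristic function $(1-|t|)_+$. Let $\nu$ be the law on $\Z$ whose characteristic function is the $2\pi$-periodic extension of this function from $[-\pi,\pi]$. Then $\alpha*\alpha=\alpha*\nu$; this is Khinchin's example (see \cite[Section XV.2]{Fel}). So \eqref{eq:PoC} fails for $(\R,\alpha*\alpha)$. However, vanishing of $\widehat\mu$ on an interval is not in itself an obstruction.

\begin{example}
Let $\xi$ have law $\nu$, and let $\mu$ be the average of the laws of $\xi$ and $\pi+\sqrt2\,\xi$. As $\widehat\nu=0$ on $[1,2\pi-1]$, we have $\widehat\mu=0$ on $[1,3]$. We show that the principle of conditioning nevertheless holds for $(\R,\mu)$.

Let $\mu=\beta_1*\beta_2$. Both factors are purely atomic. If $A$ and $B$ are their sets of atoms, then $A+B$ is the set of atoms of $\mu$. This set lies in $\Lambda_1\cup\Lambda_2$, where $\Lambda_1:=\Z$ and $\Lambda_2:=\pi+\sqrt2\,\Z$, and it meets both $\Lambda_1$ and $\Lambda_2$. After translating the factors we may assume that $0\in A$.

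Suppose that $A$ and $B$ each have at least two points, and let $a\in A\setminus\{0\}$. For every $y\in B$, both $y$ and $y+a$ lie in $\Lambda_1\cup\Lambda_2$. The numbers $1,\sqrt2,\pi$ are rationally independent. So if $y$ and $y+a$ lay in different sets $\Lambda_j$ for some $y\in B$, then $a$ would determine $y$, and $B$ would be a single point. Hence either $a\in\Z$ and $B\subset\Lambda_1$, or $a\in\sqrt2\,\Z$ and $B\subset\Lambda_2$. This holds for every $a\in A\setminus\{0\}$, so $A+B$ is contained in one $\Lambda_j$, a contradiction.

Thus in every factorization of $\mu$ one of the factors is a point mass. If $\beta_1*\beta_2=\beta_1*\beta_2'=\mu$, then either $\beta_1$ is a point mass, or both $\beta_2$ and $\beta_2'$ are. In both cases $\beta_2=\beta_2'$. So $\mu$ is cancellative, and Theorem \ref{thm:main} applies.
\end{example}

\end{document}
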